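\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator{\pic}{pic}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\gl}{gl}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\ch}{ch}

\title{Postnikov Towers and Additive Ranges of the Picard Spectra of $K$-theory}
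\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all of the $k$-invariants of the Picard spectra of $KO$ and $KU$, integrally and with their orders. We then find, for every $1\leq d\leq\infty$ and every range of degrees above the Brauer--Wall range, whether the tensor product and the Whitney sum define equivalent $\EE_d$-groups. For $KU$ this happens only in the stable range of Mathew and Stojanoska. For $KO$ the range can be longer, it depends on the bottom degree modulo $8$, and in one congruence class it also depends on $d$. Outside of this range we compute the exact number of copies of a Postnikov section whose sum is additive.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $K$ be $KO$ or $KU$, and write $\pic_m^n(K)$ for the part of its Picard spectrum in degrees $m$ through $n$. Set $m_0=2$ for $KO$ and $m_0=3$ for $KU$. Beardsley, Luecke and Morava \cite{BLM} computed the two $k$-invariants of $\pic_0^{m_0}(K)$, leaving two candidates for the second $k$-invariant in the real case. Aretz and Stehouwer \cite{AS} have since proved that this truncation is a summand:
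\[
\pic(K)\simeq\pic_0^{m_0}(K)\oplus\Sigma\gl_1(K)[m_0,\infty).
\]
The rest of the Postnikov tower is therefore made of the sections $\pic_{m+1}^{n+1}(K)=\Sigma\gl_1(K)[m,n]$ with $m\geq m_0$. Two results compare $\gl_1(K)[m,n]$ with the additive spectrum $K[m,n]$. They are equivalent after localizing at any one prime, by Adams and Priddy \cite{AP} (see also \cite{Kono}). They are equivalent integrally if $n<2m$, by a theorem of Mathew and Stojanoska \cite[\S5]{MS} valid for all $\EE_\infty$-rings. We settle the integral comparison for all such $m$ and $n$, both stably and after any finite number of deloopings.

Call $k$ a \emph{weight} of $K[m,n]$ if $\pi_{2k}K[m,n]\cong\ZZ$. If $a$ and $b$ are the least and greatest weights, and $K[m,n]$ has $N+1$ non-zero homotopy groups, put
\[
M(m,n)=2^N\prod_{p\text{ odd}}p^{\lfloor (b-a)/(p-1)\rfloor}.
\]
For each weight choose a positive integer $s_k$ with
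\begin{equation}\label{eq:s}
s_k\equiv 1-p^{k-1}\pmod{p^{\nu_p(M(m,n))}}\qquad\text{for all primes }p.
\end{equation}
Our first theorem continues the computation of \cite{BLM} through the whole tower.

\begin{thm*}
For every $n\geq4$, with $s_k$ chosen for the range $[m_0,n]$,
\[
\pic_0^{n+1}(K)\simeq\pic_0^{m_0}(K)\oplus\Sigma\fib\Big(K[m_0,n]\to\bigoplus_k\Sigma^{2k}H\ZZ/s_k\Big),
\]
and the $k$-invariants of the fiber are the pullbacks of those of $K[m_0,n]$. For $k\geq 2$, the $k$-invariant attaching $\pi_{2k+1}\pic(K)\cong\ZZ$ has order $\prod_pp^{\lfloor(k-2)/(p-1)\rfloor}$, or twice this if $K=KO$ and $k\equiv2\pmod4$. The two candidates of \cite{BLM} for the second $k$-invariant of $\pic(KO)$ give equivalent spectra.
\end{thm*}

\noindent A presentation of this kind does not say whether a section differs from the additive one, because the integers $s_k$ might be absorbed by automorphisms. Deciding this is the main work of the paper. The stable answer is as follows.

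\begin{thm*}
Let $m\geq m_0$ and $r\geq1$. Then $\gl_1(K)[m,n]^{\oplus r}\simeq K[m,n]^{\oplus r}$ if and only if $s_k^r\equiv1$ modulo $M(m,n)$ for every weight $k$. The one exception is $K=KO$, $m=2$, $12\leq n\leq15$, where the modulus is $M(m,n)/2$.
\end{thm*}

The $\EE_\infty$-groups $\GL_1(K)[m,n]$ and $\Omega^\infty K[m,n]$ have the same underlying $h$-type, so one can also ask how much structure is needed to tell them apart.

\begin{thm*}
Let $m_0\leq m\leq n\leq\infty$ with $\pi_mK\neq0$, and let $1\leq d\leq\infty$. Then $\GL_1(K)[m,n]$ and $\Omega^\infty K[m,n]$ are equivalent $\EE_d$-groups if and only if $n$ is less than the number in the following table.
\[
\begin{array}{c|c|cccc}
 & KU & \multicolumn{4}{c}{KO,\text{ with }m\bmod 8\text{ equal to}}\\
 & & 0&1&2&4\\ \hline
d=1 & 2m & 2m&2m+2&2m+4&2m+2\\
2\leq d\leq\infty & 2m & 2m&2m+2&2m+4&2m+1
\end{array}
\]
\end{thm*}

\noindent Thus the range of \cite{MS} is optimal for $KU$ in every degree, even for non-natural equivalences of loop spaces. For $KO$ it can be extended in three of the four congruence classes, and $\GL_1(KO)[8j+4,16j+9]$ is additive as a loop space but not as a double loop space. Taking $m$ as small as possible gives the following.

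\begin{cor*}
For $n>m_0$ there is an equivalence $\pic_0^n(K)\simeq\pic_0^{m_0}(K)\oplus\Sigma K[m_0,n-1]$ if $n\leq8$. For $n\geq9$ even the underlying $h$-types are inequivalent.
\end{cor*}

The factors $1-p^{k-1}$ come from Rezk's logarithm \cite{Rezk}. Using it one prime at a time and assembling the results by congruences is the method of Ando, Hopkins and Rezk \cite{AHR}. Postnikov sections of $K$ have more self-maps than $K$ does, so we need sharp congruences for those. We derive them from the cooperations of Adams, Harris and Switzer \cite{AHS}. For $KU$ the results of Section \ref{sec:self} are essentially due to Adams \cite{Adams61}, \cite[Part III, \S17]{Blue}. The use of determinants to compare direct sums is standard in the theory of the genus, as in \cite{Wilkerson}.

\subsection{Conventions and Notation}

As in \cite{BLM}, an $h$-type is an $\infty$-groupoid and $X[m,n]$ is the $m$-connective cover of the $n$-truncation of $X$. Truncations are taken before suspensions, so that $\Sigma K[m,n]$ means $\Sigma(K[m,n])$. We write $X_p$ for the $p$-completion and $\nu_p$ for the $p$-adic valuation. We abbreviate $\gl_1(K)$ to $G$ and identify $\pi_iK$ with $\pi_iG$ for $i>0$ by $x\mapsto1+x$. A map $g$ between sections of $K$ or $G$, or their completions, acts in weight $k$ by a scalar $\deg_k(g)$. The letter $a$ always denotes the least weight of the section under discussion. Until Section \ref{sec:loop} all sections have $n<\infty$.

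\section{Background}

We begin with the splitting mentioned above. It is needed only to pass from statements about $G[m,n]$ to statements about all of $\pic(K)$.

\begin{thm}[{\cite[Theorem C]{AS} and its complex analogue there}]\label{thm:AS}
The map of spectra $\pic(K)\to\pic_0^{m_0}(K)$ has a section.
\end{thm}

\begin{lem}\label{lem:log}
For each prime $p$ and each $m\geq m_0$, Rezk's logarithm induces an equivalence $\ell_p\colon G[m,n]_p\to K[m,n]_p$ with $\deg_k(\ell_p)=1-p^{k-1}$.
\end{lem}

\begin{proof}
The logarithm is a map of spectra $G\to\gl_1(K_p)\to K_p$. Let $\delta$ be the usual operation with $\psi^p(x)=x^p+p\delta(x)$. Since products vanish on a sphere, the formula of \cite[Theorem 1.9]{Rezk} reduces to $\ell_p(1+x)=x-\delta(x)$ for $x\in\pi_iK$ with $i>0$. In weight $k\geq2$ this is multiplication by the unit $1-p^{k-1}$. A non-zero torsion class in $\pi_iKO$ with $i\geq2$ is an external product $\eta y$ with $y$ of positive degree. At $p=2$ the product formula for $\delta$ gives $\delta(\eta y)=2\delta(\eta)\delta(y)=0$, because the cup squares of $\eta$ and $y$ vanish. So $\ell_2$ is the identity on these classes.
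\end{proof}

In particular $G[m,n]\simeq K[m,n]$ if there are no weights. From now on we assume there is at least one.

We will use Anderson duality. For an Abelian group $A$, the spectrum $I_A$ comes with exact sequences
\[
0\to\Ext(\pi_{-1}X,A)\to[X,I_A]\to\Hom(\pi_0X,A)\to0.
\]
Write $I_\ZZ X=\Map(X,I_\ZZ)$. If the homotopy groups of $X$ are finitely generated then $X\simeq I_\ZZ I_\ZZ X$ and $X_p\simeq\Map(I_\ZZ X,I_{\ZZ_p})$. Anderson's theorem says that $I_\ZZ K\simeq\Sigma^4K$; see \cite{HS}. Duality takes a $\ZZ$ in degree $i$ to a $\ZZ$ in degree $-i$, and a $\ZZ/2$ in degree $i$ to a $\ZZ/2$ in degree $-i-1$. So the dual of a section of $K$ is a section of $\Sigma^4K$ with the same non-zero groups in the opposite order.

The last fact we recall is the first step of the Goodwillie tower of $\Sigma^\infty\Omega^\infty$; see \cite{Kuhn}.

\begin{lem}\label{lem:stable}
Let $Y$ be an $h$-connective spectrum with $h\geq2$. The fiber $F$ of the counit $\Sigma^\infty\Omega^\infty Y\to Y$ is $2h$-connective, and $\pi_{2h}F\cong\pi_{2h}(Y\otimes Y)_{hC_2}$ naturally in $Y$. Hence if $Z$ is $(2h-1)$-truncated, every pointed map $\Omega^\infty Y\to\Omega^\infty Z$ is homotopic to an infinite loop map.
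\end{lem}

\section{Self-maps of Truncated $K$-theory}\label{sec:self}

This section concerns only the additive spectra, and $m$ may be any integer. We first construct self-maps of $K[m,n]$ concentrated in a single weight, and then find congruences which all self-maps satisfy.

\subsection{Projectors}

\begin{lem}\label{lem:order}
Let $k$ be a weight of $K[m,\infty)$. The least positive degree of a map $K[m,2k]\to\Sigma^{2k}H\ZZ$ is $M(m,2k)$. This is also the order of the $k$-invariant in $H^{2k+1}(K[m,2k-1];\ZZ)$.
\end{lem}

\begin{proof}
The two numbers agree by the cohomology exact sequence of $\Sigma^{2k}H\ZZ\to K[m,2k]\to K[m,2k-1]$. By universal coefficients they equal the index of the Hurewicz image in $H_{2k}(K[m,\infty);\ZZ)/\text{torsion}\cong\ZZ$.

Localize at $p$. Let $E=K$ if $p=2$, and otherwise let $E$ be the Adams summand of $K$ containing $\pi_{2k}$. There are exactly $\nu_p(M(m,2k))$ integers $i$ with $m\leq i<2k$ and $\pi_iE\neq0$. It suffices to show that for each of them
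\[
H_{2k}(E[i+1,\infty);\ZZ)\to H_{2k}(E[i,\infty);\ZZ)
\]
has index $p$ modulo torsion. The mod $p$ cohomology of $E[i,\infty)$ is generated over the Steenrod algebra by its bottom class \cite{Adams61,Stong}. So $E[i+1,\infty)\to E[i,\infty)$ is zero in mod $p$ homology, and the index is divisible by $p$. The cokernel embeds in $H_{2k}(\Sigma^iH\pi_iE;\ZZ)$, which is killed by $p$ by Cartan's calculation \cite{Cartan}. So the index divides $p$.
\end{proof}

\begin{lem}\label{lem:proj}
For each weight $k$ there is a self-map $\Pi_k$ of $K[m,n]$ which is multiplication by $M(m,n)$ on $\pi_{2k}$ and is zero on all other homotopy groups.
\end{lem}

\begin{proof}
Lemma \ref{lem:order} gives a map $K[m,n]\to\Sigma^{2k}H\ZZ$ of degree $M(m,2k)$. Applying it to $I_\ZZ(K[2k,n])$ and dualizing gives a map $\Sigma^{2k}H\ZZ\to K[2k,n]\to K[m,n]$ of degree $M(2k,n)$. The product of these degrees divides $M(m,n)$, so a multiple of the composite will do.
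\end{proof}

\subsection{Congruences}

Put $D_n=I_\ZZ(K(-\infty,n])$. The group $\pi_0(K[m,\infty)\otimes D_n)\otimes\QQ$ has a basis $x_k\otimes x_k^*$ indexed by the weights of $K[m,n]$, where $x_k$ generates $\pi_{2k}K$.

\begin{defn}
A \emph{$p$-congruence} for $K[m,n]$ is an element $z\in\pi_0(K[m,\infty)\otimes D_n)_{(p)}$. Its \emph{coefficients} are the rational numbers $\gamma_k$ with $z=\sum\gamma_k\,x_k\otimes x_k^*$ rationally.
\end{defn}

A self-map $g$ of $K[m,n]_p$ gives a map $K[m,\infty)\to K(-\infty,n]_p$, or equivalently $K[m,\infty)\otimes D_n\to I_{\ZZ_p}$. Evaluating on $z$ shows that
\begin{equation}\label{eq:cong}
\sum_k\gamma_k\deg_k(g)\in\ZZ_p.
\end{equation}
Taking $g=\Pi_k$ gives $\nu_p(\gamma_k)\geq-\nu_p(M(m,n))$ for all $k$. We now show that this bound is attained.

\begin{prop}\label{prop:cong}
Let $N=\nu_p(M(m,n))$.
\begin{enumerate}
\item There is a $p$-congruence with $\nu_p(\gamma_a)=-N$. When $K=KO$ and $p=2$ we assume for this that there are at least three weights, or that $[m,n]$ is $[2,8]$ or $[4,9]$.
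\item If $p=2$, $a=2$ and there are at least four weights, then there is a $2$-congruence with $\nu_2(\gamma_{a'})=-N$, where $a'$ is the second weight.
\end{enumerate}
\end{prop}

\begin{proof}
Write $v$ and $u$ for the left and right Bott classes in $\pi_2(ku\otimes ku)$, and embed $\pi_*(ko\otimes ko)\otimes\QQ$ in $\QQ[v,u]$ by complexification. Expanding the left orientation class of $\mathbb CP^\infty$, respectively $\mathbb HP^\infty$, in powers of the right one gives the elements
\begin{align*}
B_i&=\frac1{(i+1)!}\prod_{l=1}^i(v-lu)&&\text{in }\pi_{2i}(ku\otimes ku),\\
B_i'&=\frac2{(2i+2)!}\prod_{l=1}^i(v^2-l^2u^2)&&\text{in }\pi_{4i}(ko\otimes ko)
\end{align*}
of \cite{AHS}. We name elements by their rational images. Only valuations matter, so we ignore the signs of generators.

Suppose first that $K=KU$ or that $p$ is odd. Up to a $p$-local unit and a $p$-integral polynomial, $B_{p-1}$, respectively $B'_{(p-1)/2}$, equals $T=(v^{p-1}-u^{p-1})/p$. Let $n'=2a+2N(p-1)\leq n$. Locally at $p$, both $K[2a,\infty)$ and $D_{n'}$ are shifts of $K[0,\infty)$. So $T^N$ is a congruence for $K[2a,n']$, and its image is a congruence for $K[m,n]$ which proves (1). For (2), where $K=KU$ and $N\geq3$, use $B_1^N$ if $N$ is odd and $B_3B_1^{N-3}$ if $N$ is even. Multiplied by $2^N$, these reduce modulo $2$ to $(v+u)^N$ and $v(v+u)^{N-1}$. In each case the coefficient of $vu^{N-1}$ is odd.

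Now let $K=KO$ and localize at $2$. Put
\[
A=3B_1'=\frac{v^2-u^2}4,\qquad C=45B_2'+(2u^2)A=\frac{v^2(v^2-u^2)}8,
\]
noting that $2u^2$ generates $\pi_4ko$. Since $C$ vanishes at $v=0$, its image in $\pi_8(H\ZZ\otimes ko)$ is torsion. This group is torsion-free, as it has rank one and $H_8(ko;\FF_2)\cong\FF_2$. Hence $C$ lifts to $\pi_8(ko[1,\infty)\otimes ko)$. Exchanging the factors gives $\overline C\in\pi_8(ko\otimes ko[1,\infty))$.

If the bottom group of $K[m,n]$ is $\ZZ/2$ and $z$ is a congruence, then $2z$ lifts to a congruence for the section with that group removed. Indeed, the obstruction lies in the homotopy of an $H\FF_2$-module. The same holds for the top group. Each removal lowers $N$ by one and raises each $\nu_2(\gamma_k)$ by one. So if there are $t+1\geq3$ weights, we may first enlarge the section to include all adjacent copies of $\ZZ/2$. After a shift by a multiple of $8$ we then have
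\[
m\in\{0,1\},\qquad n=8j+4-2m'\text{ with }m'\in\{0,1\},\qquad D_n\simeq\Sigma^{-8j-4}ko[m',\infty).
\]
Here $t=2j+1-m-m'$ and $N=4j+3-m-m'$. The basis element $x_k\otimes x_k^*$ is $2v^ku^{4j+2-k}$, since exactly one of the two exponents is $2$ modulo $4$. The element
\[
C^m\,\overline C^{m'}A^{t-m-m'}=2^{1-N}v^{2m}u^{2m'}(v^2-u^2)^t
\]
of $\pi_{8j+4}(ko[m,\infty)\otimes ko[m',\infty))$ therefore has coefficients $\pm2^{-N}\binom ti$ for $0\leq i\leq t$. This proves (1), and (2) for odd $t$. In (2) with $t\geq4$ even we have $m=1$ and $m'=0$, and we use $CB_3'A^{t-4}$ instead. Multiplied by $2^{N-1}$ it reduces to $v^4(v^2+u^2)^{t-1}$ modulo $2$, as required.

Finally, $D_8\simeq\Sigma^{-12}ko[4,\infty)$ and $D_9\simeq\Sigma^{-12}ko[2,\infty)$. The product of a lift of $2C$ with $2u^2$ lies in $\pi_{12}(ko[2,\infty)\otimes ko[4,\infty))$ and has coefficients $\pm1/4$. This is the congruence for $[2,8]$, and exchanging the factors gives the one for $[4,9]$.
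\end{proof}

\begin{cor}\label{cor:signs}
Suppose that signs $\epsilon_k$ are given for the weights of $K[m,n]$. Suppose also that whenever $k$ and $k+2$ are weights, some self-map of $K[2k,2k+4]_3$ has degrees congruent to $\epsilon_k$ and $\epsilon_{k+2}$ modulo $3$ in those weights. Then the $\epsilon_k$ are the degrees of a self-equivalence of $K$.
\end{cor}

\begin{proof}
The congruence $(v^2-u^2)/3$ gives $\epsilon_k=\epsilon_{k+2}$. So one of $\pm1$ and $\pm\psi^{-1}$ has these degrees.
\end{proof}

\section{The $k$-invariants of $\pic(KO)$ and $\pic(KU)$}

\subsection{The second real $k$-invariant}

Let $\Sigma H\ZZ/2\xrightarrow{i}\pic_0^1(KO)\xrightarrow{q}H\ZZ/8$ be the Postnikov sequence. By \cite{BLM} its $k$-invariant is $\Sq^2\rho$, where $\rho$ is reduction modulo $2$, and the next $k$-invariant is one of the two classes $\kappa\in H^3(\pic_0^1(KO);\ZZ/2)$ with $\kappa i=\Sq^2$.

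\begin{prop}
These two classes are exchanged by an automorphism of $\pic_0^1(KO)$. Hence the fiber of either one is $\pic_0^2(KO)$.
\end{prop}

\begin{proof}
The classes differ by an element pulled back from $H^3(H\ZZ/8;\ZZ/2)$. This group is spanned by $\Sq^1\Sq^2\rho$ and $\Sq^2\beta_8$, where $\beta_8\colon H\ZZ/8\to\Sigma H\ZZ/2$ is the Bockstein. The first pulls back to zero, so the difference is $\Sq^2\beta_8q$. As $qi=0$, the map $1+i\beta_8q$ is an automorphism, and $\kappa\circ(1+i\beta_8q)=\kappa+\Sq^2\beta_8q$.
\end{proof}

\subsection{Higher $k$-invariants}

For the rest of the paper $m\geq m_0$. We write $M=M(m,n)$.

\begin{lem}\label{lem:glue}
Let $h_p\colon G[m,n]_p^{\oplus r}\to K[m,n]_p^{\oplus r}$ be an equivalence for each prime $p$. For each weight let $U_k$ be an integer matrix congruent to $\pi_{2k}(h_p)$ modulo $M\ZZ_p$ for all $p$. Then there is a map $G[m,n]^{\oplus r}\to K[m,n]^{\oplus r}$ which induces $U_k$ in weight $k$ and an isomorphism on the finite homotopy groups.
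\end{lem}

\begin{proof}
Write $U_k\,\pi_{2k}(h_p)^{-1}=1+MT_{k,p}$ with $T_{k,p}$ a matrix over $\ZZ_p$. By Lemma \ref{lem:proj}, the map $(1+\sum_kT_{k,p}\Pi_k)\circ h_p$ induces $U_k$ in weight $k$ and agrees with $h_p$ on the finite groups. A map to a rational spectrum is determined by its effect on homotopy groups. So these maps are compatible with the rational map given by the $U_k$, and the arithmetic square of $K[m,n]^{\oplus r}$ assembles them.
\end{proof}

\begin{thm}\label{thm:kinv}
Let $s_k$ be as in \eqref{eq:s}. There is a fiber sequence
\[
G[m,n]\xrightarrow{f}K[m,n]\to\bigoplus_k\Sigma^{2k}H\ZZ/s_k
\]
whose second map is the unique one inducing reduction modulo $s_k$ in each weight. When $m=m_0$, each $k$-invariant of $G[m,n]$ is the pullback along $f$ of the corresponding $k$-invariant of $K[m,n]$. The one attaching weight $k$ has order $M(m_0,2k)$.
\end{thm}

\begin{proof}
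Lemmas \ref{lem:log} and \ref{lem:glue} give a map $f$ with degrees $s_k$ which is an isomorphism on the finite groups. A prime $p$ dividing $s_k$ does not divide $M$. So either there is only one non-zero homotopy group, or $p$ is odd and any two weights differ by less than $p-1$. Since $H^i(H\ZZ;\ZZ/p^e)=0$ for $0<i<2p-2$, it follows that
\[
H^{2k}(X;\ZZ/s_k)\cong\Hom(\pi_{2k}X,\ZZ/s_k)\qquad\text{for }X=K[m,n]\text{ and }X=G[m,n].
\]
Thus the second map exists and is unique, and its composite with $f$ is null. The resulting map from $G[m,n]$ to the fiber is an isomorphism on homotopy groups.

Let $m=m_0$, and let $\kappa_i^G$ and $\kappa_i^K$ be the $k$-invariants attaching $\pi_i$. Naturality gives $f_*\kappa_i^G=f^*\kappa_i^K$. If $\pi_i\cong\ZZ/2$ then $f_*$ is the identity. In weight $k$, the class $\kappa_{2k}^G$ lies in a finite group, and it has order $M(m_0,2k)$ by Lemmas \ref{lem:log} and \ref{lem:order}. Counting homotopy groups shows that $M(m_0,2k)$ is $\prod_pp^{\lfloor(k-2)/(p-1)\rfloor}$, doubled if $K=KO$ and $k\equiv2\pmod4$. This number divides $M$ and has valuation at most $k-1$ at every prime. So $s_k\equiv1$ modulo $M(m_0,2k)$, and $f_*\kappa_{2k}^G=s_k\kappa_{2k}^G=\kappa_{2k}^G$.
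\end{proof}

By Theorem \ref{thm:AS}, the $k$-invariants of $\pic(K)$ above degree $m_0$ are the images of the classes $\Sigma\kappa_i^G$ under split injections. This completes the proof of the first theorem of the introduction.

\subsection{Comparison with the additive tower}

\begin{thm}\label{thm:sum}
Let $M'=M/2$ if $K=KO$, $m=2$ and $12\leq n\leq15$, and let $M'=M$ otherwise. Then $G[m,n]^{\oplus r}\simeq K[m,n]^{\oplus r}$ if and only if $s_k^r\equiv1\pmod{M'}$ for every weight $k$. If $a\geq3$, this says that $r$ is divisible by $\prod_pp^{\max(0,\,\nu_p(M)-a+1)}$.
\end{thm}

\begin{proof}
Put $y_k=(1-p^{k-1})^r-1$. Then
\begin{equation}\label{eq:val}
\nu_p(y_k)=k-1+\nu_p(r),
\end{equation}
unless $p=k=2$ and $r$ is even, in which case $y_k=0$. This gives the last sentence of the theorem.

Suppose that $s_k^r\equiv1\pmod M$ for all $k$. Since $\SL_r(\ZZ)\to\SL_r(\ZZ/M)$ is surjective, the scalar matrix $s_k$ is congruent to some $U_k\in\SL_r(\ZZ)$. Lemma \ref{lem:glue} with $h_p=\ell_p^{\oplus r}$ now gives an equivalence. In the exceptional case $\nu_2(M)=5$, and the hypothesis leaves one further possibility, namely $(s_2^r,s_4^r,s_6^r)\equiv(1,17,1)\pmod{32}$. These are also the degrees modulo $32$ of the $2$-adic equivalence $\psi^9/81$. Composing one summand of $h_2$ with it makes all the determinants $1$ modulo $M$, and the same argument applies.

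Conversely, let $\phi\colon K[m,n]^{\oplus r}\to G[m,n]^{\oplus r}$ be an equivalence, with determinant $\epsilon_k=\pm1$ in weight $k$. The sequences of degrees of self-maps of $K[m,n]_p$ form a commutative ring $\Lambda_p$. The composite $\ell_p^{\oplus r}\phi$ gives a matrix over $\Lambda_p$, so its determinant $(\epsilon_k(1-p^{k-1})^r)_k$ lies in $\Lambda_p$. By the case $p=3$ and Corollary \ref{cor:signs}, the sequence $(\epsilon_k)$ lies in every $\Lambda_p$. Hence $(y_k)\in\Lambda_p$. We must show that $\nu_p(y_k)\geq\nu_p(M')$ for all $k$. Let $N=\nu_p(M)$.

Assume first that $(p,a)\neq(2,2)$. By \eqref{eq:val} we may assume $N\geq a$. If $K=KO$ and $p=2$, this forces at least three weights: with two or fewer we have $N\leq3$ when $4\mid a$, and $N\leq5<a$ otherwise. So Proposition \ref{prop:cong}(1) applies. In the sum $\sum\gamma_ky_k$, the term $k=a$ has strictly smaller valuation than all the others. By \eqref{eq:cong} it is integral, so $\nu_p(y_k)\geq\nu_p(y_a)\geq N$.

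Now let $p=a=2$. There is nothing to prove if $N\leq1$. Otherwise restrict to the section made of the first three non-zero groups, which is $KU[4,8]$, $KO[2,8]$ or $KO[4,9]$. If $r$ were odd, the argument just given would show $1=\nu_2(y_2)\geq2$. So $r$ is even and $y_2=0$. If there are at most three weights, then $\nu_2(M')$ is at most $2$ for $KU$ and at most $4$ for $KO$, and \eqref{eq:val} finishes the proof. If there are at least four, use Proposition \ref{prop:cong}(2). Now the term $k=a'$ has strictly the smallest valuation, and $\nu_2(y_k)\geq\nu_2(y_{a'})\geq N$.
\end{proof}

\begin{cor}\label{cor:stable}
There is an equivalence $G[m,n]\simeq K[m,n]$ if and only if $K[m,n]$ has at most $a$ non-zero homotopy groups.
\end{cor}

\begin{proof}
For $r=1$ the condition of Theorem \ref{thm:sum} is that $\nu_p(M')\leq a-1$ for all $p$. The largest valuation of $M$ is $\nu_2(M)$, which is one less than the number of groups. In the exceptional case both conditions fail.
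\end{proof}

\begin{exam}
For both $KO$ and $KU$ we have $M(m_0,8)=12$, and we may take $s_2=7$ and all other $s_k=1$. So
\[
\pic_{m_0+1}^9(K)\simeq\Sigma\fib\big(K[m_0,8]\to\Sigma^4H\ZZ/7\big).
\]
This is not equivalent to $\Sigma K[m_0,8]$. Since $7^2\equiv1\pmod{12}$, the sum of two copies of it is equivalent to $\Sigma K[m_0,8]^{\oplus2}$.
\end{exam}

\section{When $\Pic(KO)$ and $\Pic(KU)$ Are Additive}\label{sec:loop}

In this section $\pi_mK\neq0$. Let $t(m)$ be the degree of the $(a+1)$st non-zero homotopy group of $K[m,\infty)$. For $KU$ we have $t(m)=2m$. For $KO$ the values are
\[
\begin{array}{c|cccc}
m&8j&8j+1&8j+2&8j+4\\ \hline
a&4j&4j+2&4j+2&4j+2\\
t(m)&16j&16j+4&16j+8&16j+9
\end{array}
\]
By Corollary \ref{cor:stable}, the spectra $G[m,n]$ and $K[m,n]$ are equivalent exactly when $n<t(m)$. For finite $d$, the corresponding $\EE_d$-groups are equivalent exactly when the $h$-types $\Omega^\infty\Sigma^dG[m,n]$ and $\Omega^\infty\Sigma^dK[m,n]$ are. When $d=1$ the first of these is $\Pic(K)[m+1,n+1]$. The third theorem of the introduction is the following.

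\begin{thm}\label{thm:loop}
Let $1\leq d\leq\infty$ and $m\leq n\leq\infty$. The $\EE_d$-groups $\GL_1(K)[m,n]$ and $\Omega^\infty K[m,n]$ are equivalent if and only if either $n<t(m)$, or else $K=KO$, $m\equiv4\pmod8$, $n=2m+1$ and $d=1$.
\end{thm}

\subsection{An equivalence which deloops only once}

\begin{prop}\label{prop:exotic}
If $m\equiv4\pmod8$ then $\Omega^\infty KO[m,2m+1]$ and $\GL_1(KO)[m,2m+1]$ are equivalent $\EE_1$-groups.
\end{prop}

\begin{proof}
Let $B=\Omega^\infty KO[m,2m+1]$, with fundamental class $\iota\in H^m(B;\ZZ)$. The $k$-invariant of $KO[2m,2m+1]$ has order $2$, so $2\iota^2$ lifts to a pointed map $q\colon B\to\Omega^\infty KO[2m,2m+1]$. It is zero on $\pi_{2m}$, hence also on $\pi_{2m+1}=\eta\cdot\pi_{2m}$. Thus $x\mapsto1+x+q(x)$ is an equivalence of $h$-types $B\to\GL_1(KO)[m,2m+1]$.

Products involving $q$ have filtration at least $3m>2m+1$. So this equivalence is an $H$-map provided that $q(x+y)-q(x)-q(y)=xy$ in the reduced group $KO[2m,2m+1]^0(B\wedge B)$. This group injects into $H^{2m}(B\wedge B;\ZZ)$, because $H^{2m+1}(B\wedge B;\FF_2)=0$. Both sides map to $4\,\iota\otimes\iota$, since the square of a generator of $\pi_mKO$ is four times a generator of $\pi_{2m}KO$.

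By \cite{Stasheff}, the $H$-map gives a map from the projective plane of $B$ to the $(2m+2)$-truncated $h$-type $\Pic(KO)[m+1,2m+2]$. The classifying space of $B$ is obtained from the projective plane by attaching cells of dimension at least $3m+3$. So the map extends, and the extension is an isomorphism on homotopy groups.
\end{proof}

\subsection{Unstable obstructions}

All of the remaining obstructions come from the impossibility of halving $\psi^2$.

\begin{lem}\label{lem:theta}
If $\Omega^\infty K[m,n]$ and $\GL_1(K)[m,n]$ are equivalent $\EE_1$-groups, then there is a pointed map $\Theta\colon\Omega^\infty\Sigma K[m,n]\to\Omega^\infty\Sigma K[m,n]_2$ of degree $2^{k-1}$ in each weight $k$. The operation $\theta=\Omega\Theta$ is additive, and $\ch\theta(x)=\frac12\ch\psi^2(x)$ in degrees at most $n$.
\end{lem}

\begin{proof}
Let $\phi\colon\Omega^\infty\Sigma K[m,n]\to\Omega^\infty\Sigma G[m,n]$ be an equivalence. Since $k\geq2$, Lemma \ref{lem:stable} shows that $\phi$ is stable on each section in degrees $2k+1$ through $2k+5$. Composing with $\ell_3$ and applying Corollary \ref{cor:signs}, we may arrange that $\phi$ has degree $1$ in every weight. Let $\Theta$ be the completion map minus $\ell_2\phi$. The operation $\theta$ is additive because it is a loop map. So $\ch_k\circ\,\theta$ is a primitive rational class, hence a multiple of $\ch_k$, and the multiple is the degree $2^{k-1}$.
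\end{proof}

We now rule out $\Theta$ in three cases, all with $K=KO$.

\begin{lem}\label{lem:one}
No such $\Theta$ exists for $m=8j+1$ and $n=16j+4$, where $j\geq1$.
\end{lem}

\begin{proof}
Localize at $2$. Here $\nu_2(M)=a$ and there are at least three weights. Proposition \ref{prop:cong} gives a congruence $z$ with $\nu_2(\gamma_a)=-a$, so that $\sum\gamma_k2^{k-1}\notin\ZZ_2$. Put $Y=\Sigma KO[m,\infty)$ and $h=m+1$. Since $D_n\simeq\Sigma^{-n}ko$ and $n=2h$, we can regard $z$ as an element of $\pi_{2h+1}(Y\otimes ko)$.

We claim that $z$ lifts to $\Sigma^\infty\Omega^\infty Y\otimes ko$. By Lemma \ref{lem:stable} the obstruction lies in $\pi_{2h}(F\otimes ko)\cong\ZZ/2$. This group is unchanged when we map $Y$ to $\Sigma^hH\FF_2$ and $ko$ to $H\FF_2$. So the obstruction is the value on the image of $z$ of a class in $H^{2h+1}(\Sigma^hH\FF_2;\FF_2)$ which vanishes on $K(\ZZ/2,h)$. The only non-zero such class is $\Sq^{h+1}$, which equals $\Sq^1\Sq^h$ because $h$ is even. The image of $z$ is the reduction of an integral homology class, since $ko\to H\FF_2$ factors through $H\ZZ$. So the value is zero, proving the claim.

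The map $\Theta$ gives $\Sigma^\infty\Omega^\infty Y\to\Sigma KO(-\infty,n]_2$. As in \eqref{eq:cong}, evaluating on a lift of $z$ gives an element of $\ZZ_2$. Rationally $F$ is $(2m+8)$-connective, so rationally this map factors through $Y$, with degrees $2^{k-1}$. The element is therefore $\sum\gamma_k2^{k-1}$, a contradiction.
\end{proof}

For the other two cases let $P=(\mathbb OP^2)^j$, a spin manifold of dimension $16j$. The generator of $\pi_8KO$ extends over $\mathbb OP^2$ because $\pi_{15}KO=0$. Let $\xi\in KO[8j,\infty)^0(P)$ be the external product of $j$ such extensions. Then $\ch(\xi)^2$ generates $H^{16j}(P;\ZZ)$. We will use the identities $\psi^2x=x^2-2\lambda^2x$ and $\lambda^2(x+y)=\lambda^2x+\lambda^2y+xy$.

\begin{lem}\label{lem:two}
No such $\Theta$ exists for $m=8j+2$ and $n=16j+8$.
\end{lem}

\begin{proof}
Let $X=\mathbb CP^4\times P$, which has dimension $n$. Let $L_{\mathbb R}$ be the oriented plane bundle underlying the tautological line bundle, and put $x=(L_{\mathbb R}-2)\xi\in KO[m,\infty)^0(X)$. For dimension reasons $\theta(x)$ defines a class in $KO_2^0(X)$. The Chern character of $\theta(x)+\lambda^2x$ is $\frac12\ch(x)^2$, which is half of a generator of $H^n(X;\ZZ)$. This is impossible, as the leading term of a Chern character on a complex with even cells is integral.
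\end{proof}

\begin{lem}\label{lem:four}
No such $\Theta$ exists for $m=8j+4$ and $n=16j+10$.
\end{lem}

\begin{proof}
Put $E=KO(-\infty,10]_2$ and use reduced cohomology. Since $KO(-\infty,n]_2$ is a $ko$-module, the spin structure on $P$ and Bott periodicity give maps
\[
\textstyle\int_P\colon KO(-\infty,n]_2^0(X\wedge P_+)\to E^0(X).
\]
The integer $\omega=\int_P\psi^2\xi=\int_P\xi^2-2\int_P\lambda^2\xi$ is odd. For $x\in KO[4,\infty)^0(X)$ define
\[
\textstyle q(x)=\omega^{-1}\int_P\theta(x\xi)+\lambda^2x\in E^0(X).
\]
Then $q(x+y)-q(x)-q(y)=xy$, and $\ch q(x)=\frac12\ch(x)^2$ in degrees at most $10$.

Let $x$ be the realification of the universal class on $BSU$. In the Atiyah--Hirzebruch spectral sequence, $E^0(BSU)$ is built from $H^4(BSU;\ZZ_2)$, $H^8(BSU;\ZZ_2)$ and $H^{10}(BSU;\FF_2)$. The Chern character shows that $q(x)$ has leading term $2c_2^2$. The class $c_2^2$ is itself the leading term of some $q'$, as $\Sq^2(c_2^2)=0$ and the odd cohomology vanishes. So $q(x)-2q'$ comes from $H^{10}(BSU;\FF_2)$, which is spanned by $c_5$ and $c_2c_3$. Both have reduced coproduct $c_2\otimes c_3+c_3\otimes c_2=\Sq^2(c_2\otimes c_2)$, which is hit by $d_2$. Taking reduced coproducts, we conclude that the external square $x\times x$ is divisible by $2$ in $E^0(BSU\wedge BSU)$.

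Now restrict to the $6$-skeleton $W=S^4\cup_\eta e^6$ in each factor, with cohomology generators $w_4$ and $w_6$. The group $KU^0(W)$ has a basis with Chern characters $w_4+\frac12w_6$ and $w_6$. By Wood's theorem $KO\otimes C\eta\simeq KU$, so $KO^0(W\wedge W)$ is torsion-free and realification maps onto it. It therefore has a basis $g_1,g_2$ with
\[
\ch g_1=2\,w_4\otimes w_4+\tfrac12\,w_6\otimes w_6,\qquad\ch g_2=w_6\otimes w_6.
\]
The top cell contributes $2g_2$, so $E^0(W\wedge W)=\ZZ_2\{g_1\}\oplus\ZZ/2\{g_2\}$. On $W$ we have $\ch x=\pm2w_4$, and so $x\times x=2g_1-g_2$. This is not divisible by $2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:loop}]
The equivalences exist by Corollary \ref{cor:stable} and Proposition \ref{prop:exotic}. An equivalence for $(n,d)$ gives one for all smaller $n$ and $d$, so only the minimal remaining cases need to be excluded.

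If $K=KU$ or $m\equiv0\pmod8$, the minimal case is $d=1$ and $n=2m$. If $K=KO$ and $m\equiv4\pmod8$, one minimal case is $d=2$ and $n=2m+1$. In both situations the $d$-fold deloopings lie in degrees $h$ through $2h-1$, with $h=m+d$. By Lemma \ref{lem:stable} an equivalence between them would be stable, contradicting Corollary \ref{cor:stable}.

The other minimal cases have $K=KO$ and $d=1$, with $(m,n)$ equal to $(8j+1,16j+4)$, $(8j+2,16j+8)$ or $(8j+4,16j+10)$. They are excluded by Lemma \ref{lem:theta} together with Lemmas \ref{lem:one}, \ref{lem:two} and \ref{lem:four}.
\end{proof}

The corollary in the introduction follows from Theorems \ref{thm:AS} and \ref{thm:loop} by passing to $(m_0+1)$-connective covers, since $t(2)=8$ for $KO$ and $t(4)=8$ for $KU$.

\end{document}
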